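\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bohnenblust--Hille estimates and the Bohr radius]{Bohnenblust--Hille estimates with no growth in the degree and the second term of the Bohr radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bohnenblust--Hille inequality holds with an absolute constant, for real and complex $m$-linear forms and for complex $m$-homogeneous polynomials, once the monomials supported on $e^{O(m^2)}$ suitably chosen variables are set aside. We also show that the Sidon constant of the $m$-linear forms on $\mathbb{C}^N$ has the exact order $N^{(m-1)/2}$, uniformly for $m=O(\log N)$. The same method and a matching construction give the second term of the Bohr radius of the $n$-dimensional polydisc:
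\[
\mathfrak{b}_n=\sqrt{\frac{\log n-\log\log n+O(1)}{n}}.
\]
The main tool is an inequality of Khinchine type whose constant does not depend on the degree.
\end{abstract}

\maketitle

\section{Preliminaries. Where the Problem Stands}

In 1931 Bohnenblust and Hille \cite{BH} proved that every $m$-linear form $U$ on $\mathbb{K}^N$, where $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$, satisfies
\begin{equation}\label{bh}
\Big(\sum_{i_1,\ldots,i_m=1}^N|U(e_{i_1},\ldots,e_{i_m})|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le K_m\|U\|_\infty .
\end{equation}
Here the supremum norm is taken over the unit balls of $\ell_\infty^N$, and $K_m$ is the least constant that works for all $N$. We write $D_m$ for the optimal constant in the same inequality for the coefficients of complex $m$-homogeneous polynomials. The main steps in estimating $K_m$ were these:
\begin{itemize}
\item $K_m\le 2^{(m-1)/2}$ (Davie \cite{Da}, Kaijser \cite{Ka}), and $K_m\le(2/\sqrt\pi)^{m-1}$ for complex scalars (Queff\'elec \cite{Q});
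\item $K_m\le C_m$ with $C_m/C_{m-1}\to1$ (Diniz, Mu\~noz-Fern\'andez, Pellegrino and Seoane-Sep\'ulveda \cite{DMPS});
\item $K_m=O(m^{0.212})$ for complex scalars and $K_m=O(m^{0.365})$ for real scalars (Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS}).
\end{itemize}
For $D_m$, an exponential bound was obtained in \cite{DFOOS} and a subexponential one in \cite{BPS}. Pellegrino and Teixeira \cite{PT} recently obtained a bound by a fixed power of $m$.

The question behind all this work is whether the constants need to grow at all; see \cite{PT0}. They do not if the supremum norm is replaced by the completely bounded norm \cite{ADEP}, or if each monomial involves a bounded number of variables \cite{CNS}. Our first result shows that any growth has to come from a set of variables whose size depends only on $m$. We regard an $m$-linear form as an $m$-homogeneous polynomial in $mN$ variables.

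\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. Let $P=\sum a_\alpha z^\alpha$ be a complex $m$-homogeneous polynomial or a real $m$-linear form, in any number of variables. Then there is a set $V$ of at most $e^{Cm^2}$ variables such that
\[
\Big(\sum_{\supp\alpha\not\subset V}|a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le C\|P\|_\infty .
\]
\end{theorem}

At most $|V|^m$ monomials are omitted. Hence \eqref{bh} holds with the constant $C+1$ for every form whose coefficients have modulus at most $e^{-Cm^3}\|U\|_\infty$. For large $N$ this covers the usual examples showing that the exponent $\frac{2m}{m+1}$ is sharp.

In applications, \eqref{bh} is mostly used to bound sums of moduli of coefficients. Let $\chi_{m,N}$ be the largest value of $\sum|a_\alpha|/\|P\|_\infty$ over the $m$-linear forms on $\mathbb{C}^N$. Let $S_{m,n}$ be the same quantity for the $m$-homogeneous polynomials on $\mathbb{C}^n$. These are the Sidon constants.

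\begin{theorem}\label{t2}
For every $A\ge1$ there are constants $c_A,C_A>0$ such that
\begin{align}
N^{\frac{m-1}2}\le\chi_{m,N}&\le C_AN^{\frac{m-1}2} &&(2\le m\le A\log N),\label{sid1}\\
\frac{c_A}{m^{1/4}}\sqrt{\frac{n^{m-1}}{(m-1)!}}\le S_{m,n}&\le C_A\sqrt{\frac{n^{m-1}}{(m-1)!}} &&(2\le m\le A\log n).\label{sid2}
\end{align}
\end{theorem}

The lower bound in \eqref{sid1} goes back to \cite{BH}, and H\"older's inequality gives the upper bound with $K_m$ in place of $C_A$. In \cite[Theorem C]{PT}, \eqref{sid2} is proved in the wider range $n\ge m^2$, but with $m^{-1/2}$ on the left and a power of $m$ on the right.

The range $m=O(\log n)$ is the one that matters for the best known application of these constants. The Bohr radius $\mathfrak{b}_n$ is the largest $r$ such that $\sum|a_\alpha|r^{|\alpha|}\le\|f\|_\infty$ for every bounded holomorphic function $f=\sum a_\alpha z^\alpha$ on the polydisc $\D^n$. It was shown successively that
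\begin{itemize}
\item $c\le n\mathfrak{b}_n^2\le C\log n$ (Boas and Khavinson \cite{BK});
\item $c\log n\le n\mathfrak{b}_n^2$ (Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS});
\item $n\mathfrak{b}_n^2=(1+o(1))\log n$ (Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS});
\item $n\mathfrak{b}_n^2=\log n+O(\log\log n)$ (Pellegrino and Teixeira \cite[Theorem D]{PT}).
\end{itemize}
We determine $n\mathfrak{b}_n^2$ up to a bounded error.

\begin{theorem}\label{t3}
As $n\to\infty$,
\[
n\,\mathfrak{b}_n^2=\log n-\log\log n+O(1).
\]
\end{theorem}

The usual argument, which treats one degree at a time, cannot give this. Even if $(D_m)$ were known to be bounded, it would only yield the lower bound $\log n-\frac32\log\log n-O(1)$.

We do not prove that $(K_m)$ or $(D_m)$ is bounded. Theorem \ref{t1} reduces that question to $e^{O(m^2)}$ variables, where it remains open. A gap of $m^{1/4}$ also remains in \eqref{sid2}.

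Throughout, $\E$ and $\|\cdot\|_p$ refer to the Haar probability on $\T^n$, and $\langle f,G\rangle=\E f\overline G$. For real multi-affine polynomials the norms are taken on $\{-1,1\}^n$. The letters $c,C$ denote positive absolute constants that may change from line to line. For $G=\sum b_\alpha z^\alpha$ and a multi-index $\beta$ we put
\[
G_\beta=\sum_{\alpha\ge\beta}b_\alpha z^\alpha,\qquad w_\beta(G)=\|G_\beta\|_2^2 ,
\]
where multi-indices are ordered coordinatewise. Thus $w_{e_t}(G)$ is the influence of the variable $z_t$. We use three known results.
\begin{enumerate}
\item[(W)] (Weissler \cite{W}, Bayart \cite{Ba}.) Every analytic polynomial $f=\sum c_\alpha z^\alpha$ on $\T^n$ satisfies $\sum2^{-|\alpha|}|c_\alpha|^2\le\|f\|_1^2$.
\item[(I)] (Bonami's lemma and the invariance principle of \cite{MOO}; see \cite[\S9.1 and \S11.6]{OD}.) Let $\xi_1,\dots,\xi_n$ be independent real variables with $\E\xi_t=\E\xi_t^3=0$, $\E\xi_t^2=1$ and $\E\xi_t^4\le9$. Let $\phi$ be a real multi-affine polynomial of degree at most $d$ with $\|\phi\|_2=1$. Then $\E\phi(\xi)^4\le9^d$. If all influences of $\phi$ are at most $\varepsilon$, then $\E|\phi(\xi)|\le\|\phi\|_1+C2^d\varepsilon^{1/4}$.
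\item[(B)] (Bombieri and Bourgain \cite{BB}.) For every $\rho<1$ close enough to $1$ there is a holomorphic function $\sum_{j\ge0}c_j\zeta^j$, bounded by $1$ on $\D$, with $\sum|c_j|\rho^j\ge(1-\rho^2)^{-1/2}-C\log^2\frac1{1-\rho}$.
\end{enumerate}
Fact (I) is needed only for real scalars, and (B) only for the examples.

\section{Khinchine meets Hadamard}

The growth in the estimates of $K_m$ listed above comes from Khinchine's inequality. The ratio $\|f\|_2/\|f\|_1$ can indeed be exponential in the degree, as products of long linear forms show. Such products, however, have an enormous supremum norm. The next theorem turns this observation into an inequality.

\begin{theorem}\label{key}
Let $d,s\ge1$ be integers, $R\ge100(d+s)$ and $B\ge0$. Let $f$ and $G$ be analytic polynomials on $\T^n$ of degree at most $d$. Suppose that $\|G\|_2\le1$ and that $w_\beta(G)\le R^{-13s}$ whenever $|\beta|=s$. Then
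\[
|\langle f,G\rangle|\le2^{1+s/2}e^{2B}\big(\|f\|_1+R^{-B}\|f\|_\infty\big)+2^dR^{-s}\|f\|_2 .
\]
\end{theorem}

The proof rests on three claims. The first uses Knothe's triangular map \cite{Kn} and the concavity of its Jacobian under interpolation, as in McCann's work \cite{Mc}. We let the interpolation parameter be complex and apply Hadamard's three circles argument. We identify $\T^n$ with $[0,1]^n$ through $z_t=e^{2\pi iy_t}$.

\begin{claim}\label{transport}
Let $R\ge100d$ and $B\ge0$. Let $\varrho=\prod_{t=1}^n\varrho_t$, where $\varrho_t$ is a Borel function of $y_1,\dots,y_t$, continuous in $y_t$. Suppose that
\[
\int_0^1\varrho_t\,dy_t=1,\qquad|\varrho_t-1|\le R^{-2},\qquad\varrho\ge\tfrac12 .
\]
If $f$ is a trigonometric polynomial whose frequencies satisfy $\sum_t|\alpha_t|\le d$, then
\[
\E|f|\sqrt\varrho\le\sqrt2\,e^{2B}\big(\|f\|_1+R^{-B}\|f\|_\infty\big).
\]
\end{claim}

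\begin{proof}
Put $u_t(y)=\int_0^{y_t}(\varrho_t(y_1,\dots,y_{t-1},v)-1)\,dv$, so that $|u_t|\le R^{-2}$. Since $f$ is an entire function of $y$, we may define
\[
\Psi(\lambda)=\int_{[0,1]^n}|f(y+\lambda u(y))|\sqrt{\varrho(y)}\,dy\qquad(\lambda\in\mathbb{C}).
\]
We have to bound $\Psi(0)$.

Let $\lambda\in[\frac12,1]$. For fixed $y_1,\dots,y_{t-1}$, the map $y_t\mapsto y_t+\lambda u_t(y)$ is an increasing $C^1$ bijection of $[0,1]$. Its derivative is $1-\lambda+\lambda\varrho_t\ge\varrho_t^\lambda$. Changing variables in $y_n$, then in $y_{n-1}$, and so on, we get
\[
\int|f(y+\lambda u(y))|\,\varrho(y)^\lambda\,dy\le\|f\|_1 .
\]
As $\varrho\ge\frac12$, we have $\sqrt\varrho\le\sqrt2\varrho^\lambda$. Hence $\Psi\le\sqrt2\|f\|_1$ on $[\frac12,1]$.

For fixed $y$, the function $\lambda\mapsto f(y+\lambda u(y))$ has exponential type at most $2\pi dR^{-2}$ and is bounded by $\|f\|_\infty$ on $\mathbb{R}$. By the Phragm\'en--Lindel\"of principle it is bounded by $e^{2\pi d/R}\|f\|_\infty$ for $|\lambda|\le R$. Since $\int\sqrt\varrho\le1$, we get $\Psi\le\sqrt2\|f\|_\infty$ on this disc.

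Now set $\lambda(\zeta)=\frac34+\frac18(\zeta+\zeta^{-1})$. This map sends the circle $|\zeta|=1$ onto $[\frac12,1]$, and the circle $|\zeta|=R$ into the disc $|\lambda|\le R$. The function $|\zeta|^{-B}\Psi(\lambda(\zeta))$ is continuous and subharmonic for $\zeta\ne0$, because locally it is an integral of moduli of holomorphic functions. On the annulus $1\le|\zeta|\le R$ it is therefore at most $\sqrt2\max(\|f\|_1,R^{-B}\|f\|_\infty)$. Evaluate it at $\zeta=-3-2\sqrt2$, where $\lambda(\zeta)=0$ and $|\zeta|<e^2$.
\end{proof}

We would like to take $\varrho$ proportional to $1+|G|^2$, but a single variable may change this density too much. So we reveal $z_1,\dots,z_n$ in order, and skip each variable that is influential when its turn comes.

Let $G=\sum b_\alpha z^\alpha$ be as in Theorem \ref{key} and put $\tau=R^{-5}$. We define random sets $\emptyset=V_0\subset V_1\subset\dots\subset V_n$, and write $\F_t$ for the $\sigma$-field generated by $V_t$ and $(z_j)_{j\in V_t}$. Put
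\[
M_t=1+\E\big[|G|^2\mid\F_t\big],\qquad E_t=\E\big[|G_{e_t}|^2\mid\F_{t-1}\big].
\]
We let $V_t=V_{t-1}\cup\{t\}$ if $E_t\le\tau M_{t-1}$, and $V_t=V_{t-1}$ otherwise. Let $Z=\{1,\dots,n\}\setminus V_n$ be the set of skipped variables.

By induction, the event $\{V_t=V\}$ depends only on $(z_j)_{j\in V}$. On this event, conditioning on $\F_t$ therefore means integrating out the variables outside $V$. The process $(M_t)$ is a martingale, with $M_t\ge1$ and $M_0\le2$.

\begin{claim}\label{incr}
The functions $\varrho_t=M_t/M_{t-1}$ satisfy the hypotheses of Claim \ref{transport}.
\end{claim}

\begin{proof}
Their product is $M_n/M_0\ge\frac12$. Fix $z_1,\dots,z_{t-1}$. If $t$ is skipped, then $\varrho_t=1$. Otherwise $\varrho_t$ is a trigonometric polynomial in $z_t$ with mean $1$. In that case write $G=G'+G_{e_t}$, and let $\|\cdot\|_*$ be the $L^2$ norm in the variables outside $V_t$. Then
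\[
M_{t-1}=1+\|G'\|_*^2+E_t,\qquad M_t=1+\|G'+G_{e_t}\|_*^2 .
\]
At most $d$ powers of $z_t$ occur in $G_{e_t}$. So the Cauchy--Schwarz inequality gives $\|G_{e_t}\|_*^2\le dE_t\le d\tau M_{t-1}$ for every $z_t$. Thus $|\varrho_t-1|\le2\sqrt{d\tau}+d\tau\le R^{-2}$.
\end{proof}

The skipped variables carry very little of the degree. To state this, let $G^{\rm hi}(z)$ be the sum of the terms $b_\alpha z^\alpha$ with $\sum_{t\in Z(z)}\alpha_t\ge s$, and let $G^{\rm lo}=G-G^{\rm hi}$.

\begin{claim}\label{high}
We have $\|G^{\rm hi}\|_2\le2^dR^{-s}$.
\end{claim}

\begin{proof}
If $t\in Z$, then $M_t=M_{t-1}<E_t/\tau$. Each monomial involves at most $d$ variables. Hence Parseval's identity in the variables outside $V_j$ gives
\[
\E\Big[\sum_{t>j}M_t\mathbf{1}_{t\in Z}\,\Big|\,\F_j\Big]\le\frac1\tau\sum_{t>j}\E\big[|G_{e_t}|^2\mid\F_j\big]\le\frac d\tau M_j .
\]
Applying this $s$ times, we obtain
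\[
\E\,M_n\binom{|Z|}s=\sum_{t_1<\dots<t_s}\E\,M_{t_s}\mathbf{1}_{t_1,\dots,t_s\in Z}\le2\Big(\frac d\tau\Big)^s .
\]
Put $K=R^9$. Since $\binom{|Z|}s\ge(K/s)^s$ when $|Z|\ge K$, it follows that
\begin{equation}\label{h1}
\E|G^{\rm hi}|^2\mathbf{1}_{|Z|\ge K}\le\E M_n\mathbf{1}_{|Z|\ge K}\le2\Big(\frac{sd}{\tau K}\Big)^s\le R^{-2s}.
\end{equation}

Parseval's identity in the variables of $Z$ also gives
\[
\E\big[|G^{\rm hi}|^2\mid\F_n\big]\le\sum_{|\beta|=s,\ \supp\beta\subset Z}\E\big[|G_\beta|^2\mid\F_n\big].
\]
When $|Z|<K$, this sum has at most $K^s$ terms. By the Cauchy--Schwarz inequality,
\begin{equation}\label{h2}
\E|G^{\rm hi}|^2\mathbf{1}_{|Z|<K}\le K^{s/2}\Big(\sum_{|\beta|=s}\|G_\beta\|_4^4\Big)^{1/2}.
\end{equation}
A multi-index $\gamma$ dominates at most $2^{|\gamma|}$ multi-indices. This has two consequences. First, $\sum_\beta w_\beta(G)\le2^d$. Second, each coefficient of $G_\beta^2$ is a sum of at most $4^d$ products, so $\|G_\beta\|_4^4\le4^dw_\beta(G)^2$. The right side of \eqref{h2} is therefore at most $K^{s/2}(8^dR^{-13s})^{1/2}=8^{d/2}R^{-2s}$. Now add \eqref{h1} and use $1+8^{d/2}\le4^d$.
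\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Given $\F_n$, the function $G^{\rm lo}$ is a polynomial of degree less than $s$ in the variables of $Z$, and its $L^2$ norm is at most $\sqrt{M_n}$. Applying (W) to $f$ in these variables, we get
\[
\big|\E\big[f\,\overline{G^{\rm lo}}\mid\F_n\big]\big|\le2^{s/2}\sqrt{M_n}\;\E\big[|f|\mid\F_n\big].
\]
Hence $|\langle f,G^{\rm lo}\rangle|\le2^{s/2}\sqrt2\,\E|f|\sqrt\varrho$ with $\varrho=M_n/M_0$. Claims \ref{transport} and \ref{incr} bound this by the first term in the statement. Claim \ref{high} bounds $|\langle f,G^{\rm hi}\rangle|$ by the second.
\end{proof}

The case $s=1$ extends to real scalars.

\begin{corollary}\label{khin}
There is an absolute constant $C_0$ with the following property. Let $d\ge2$ and $R\ge C_0^d$. Let $f$ be an analytic polynomial, or a real homogeneous multi-affine polynomial, of degree at most $d$. If all influences of $f$ are at most $R^{-13}\|f\|_2^2$, then
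\[
\|f\|_2\le C\big(\|f\|_1+R^{-104}\|f\|_\infty\big).
\]
\end{corollary}

\begin{proof}
Assume $\|f\|_2=1$. In the analytic case, apply Theorem \ref{key} with $G=f$, $s=1$ and $B=104$, and note that $2^d/R\le\frac12$.

In the real case, put $\xi_t=\sqrt2\re z_t$ and $F(z)=f(\xi)$. The $\xi_t$ satisfy the hypotheses of (I), and the square-free monomials $\xi^\alpha$ are orthonormal. We run the proof of Theorem \ref{key} with $s=1$, with both polynomials equal to $F$, and with $\xi^\alpha$ in place of $z^\alpha$. Analyticity was used in three places.
\begin{itemize}
\item The bound $\|G_{e_t}\|_*^2\le dE_t$ in Claim \ref{incr} now follows from $\xi_t^2\le2\le d$.
\item The fourth moment bound in Claim \ref{high} holds with $9^d$ in place of $4^d$, by (I). Since $1+18^{d/2}\le9^d$, the conclusion becomes $\|G^{\rm hi}\|_2\le3^d/R$.
\item Fact (W) is not needed, because $G^{\rm lo}$ is $\F_n$-measurable when $s=1$.
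\end{itemize}
With $B=105$ we obtain $1\le C(\|F\|_1+R^{-105}\|F\|_\infty)+3^d/R$. By homogeneity, $\|F\|_\infty\le2^{d/2}\|f\|_\infty\le R\|f\|_\infty$. By (I), $\|F\|_1\le\|f\|_1+C2^dR^{-13/4}$. If $C_0$ is large, the two error terms contribute at most $\frac12$.
\end{proof}

\section{Bohr meets Bombieri and Bourgain}

Our examples are chains of contractions, like those of \cite{BH} and \cite{PT}; in operator theory they would be called transfer functions. Here the chain visits the variables in increasing order and its length is not fixed. Each step is governed by the function of one variable in (B).

For $0<p<1$ write $\mathsf{B}_\nu(m)=\binom\nu mp^m(1-p)^{\nu-m}$.

\begin{claim}\label{example}
Let $p>0$ be small enough, and let $n\ge1/p$ and $M\ge0$ be integers. There are an integer $\nu\in[n-\frac1{2p},n]$ and a polynomial $f$ in $\nu$ variables with $\|f\|_\infty\le1$ such that
\begin{equation}\label{ex}
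\sum_{m=0}^M\Big|L_m\,p^{\frac{m+1}2}(1-p)^{\frac{\nu-m}2}-p\,\mathsf{B}_\nu(m)\Big|\le2(M+1)^2p^{6/5}.
\end{equation}
Here $L_m$ is the sum of the moduli of the coefficients of degree $m$ of $f$.
\end{claim}

\begin{proof}
Apply (B) with $\rho=\sqrt{1-p}$. For $j\ge1$ put $k_j=c_{j-1}$ and $\pi_j=p(1-p)^{j-1}$. Then
\[
\sum|k_j|^2\le1=\sum\pi_j,\qquad\sum|k_j|\sqrt{\pi_j}\ge1-C\sqrt p\log^2(1/p).
\]
For small $p$ it follows that
\begin{equation}\label{close}
\sum_j\big||k_j|\sqrt{\pi_j}-\pi_j\big|\le\Big(\sum_j\big(|k_j|-\sqrt{\pi_j}\big)^2\Big)^{1/2}\le p^{1/5}.
\end{equation}

Given $z_1,z_2,\ldots$ in the closed unit disc, define
\[
u_0=1,\qquad v_t=\sum_{j=1}^tk_ju_{t-j},\qquad u_t=z_tv_t\qquad(t\ge1),
\]
and put $f_\nu(z_1,\dots,z_\nu)=v_{\nu+1}$. Multiplication by $\sum k_j\zeta^j$ is a contraction on $H^2(\D)$. Therefore
\[
\sum_{t=1}^{\nu+1}|v_t|^2\le\sum_{t=0}^\nu|u_t|^2\le1+\sum_{t=1}^\nu|v_t|^2,
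\]
that is, $\|f_\nu\|_\infty\le1$.

For $t_1<\dots<t_m$, the coefficient of $z_{t_1}\cdots z_{t_m}$ in $f_\nu$ is $k_{t_1}k_{t_2-t_1}\cdots k_{\nu+1-t_m}$, and no other monomials occur. So, for $f=f_\nu$, the two terms inside the modulus in \eqref{ex} are the values at $\nu+1$ of the $(m+1)$-fold convolutions of $(|k_j|\sqrt{\pi_j})_j$ and of $(\pi_j)_j$. Both sequences have $\ell_1$ norm at most $1$. By \eqref{close}, their convolution powers differ by at most $(m+1)p^{1/5}$ in $\ell_1$.

Thus the left side of \eqref{ex}, summed over all $\nu$, is at most $(M+1)^2p^{1/5}$. The interval $[n-\frac1{2p},n]$ contains at least $\frac1{2p}$ integers, and one of them satisfies \eqref{ex}.
\end{proof}

\section{The Proofs}

For the Bohr radius we need to work in a class larger than the bounded functions. Let $\mathcal{H}_n$ consist of the holomorphic functions $g=\sum a_\alpha z^\alpha$ on $\D^n$ with $\re g\ge0$ and $g(0)=1$. Carath\'eodory's inequality, applied to $\zeta\mapsto g(\zeta z)$, shows that every homogeneous part of such a $g$ has supremum norm at most $2$.

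\begin{claim}\label{grad}
Let $g=\sum a_\alpha z^\alpha\in\mathcal{H}_n$ and $m\ge1$. There is a polynomial $h=\sum\theta_{|\alpha|}a_\alpha z^\alpha$ of degree at most $4m$, with $\theta_j\ge\frac14$ for $j\le2m$, such that
\[
\sum_{i=1}^n\|\partial_ih\|_1\le4m,\qquad\max_i\|\partial_ih\|_\infty\le32m^2 .
\]
\end{claim}

\begin{proof}
Fix $z\in\D^n$. Apply Carath\'eodory's inequality to $g(\varphi_1(\zeta),\dots,\varphi_n(\zeta))$, where $\varphi_i$ is an automorphism of $\D$ with $\varphi_i(0)=z_i$ and $\varphi_i'(0)\partial_ig(z)\ge0$. This gives the Schwarz--Pick inequality
\[
\sum_i(1-|z_i|^2)|\partial_ig(z)|\le2\re g(z).
\]
Let $\rho=1-\frac1{4m}$ and $g_\rho(z)=g(\rho z)$. On $\T^n$ we then have $\sum_i|\partial_ig_\rho|\le4m\re g_\rho$. The function $\re g_\rho$ has mean $1$, and it is at most $8m$ by Harnack's inequality. So $g_\rho$ satisfies both bounds. They are preserved when $g_\rho(\zeta z)$ is averaged over $\zeta\in\T$ against a Fej\'er kernel. This produces $h$, with $\theta_j=\rho^j(1-\frac j{4m})_+$.
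\end{proof}

The next claim treats a whole range of degrees at once. This is what the second term of the Bohr radius requires.

\begin{claim}\label{spread}
Let $A\ge1$, $1\le m\le A\log N$ and $n\le N^2$, where $N$ is real. Let $G=\sum_{m\le|\alpha|\le2m}b_\alpha z^\alpha$ be a polynomial in $n$ variables with $w_\beta(G)\le N^{-|\beta|}$ for every $\beta$, including $\beta=0$. Then every $g=\sum a_\alpha z^\alpha\in\mathcal{H}_n$ satisfies
\[
\sum|a_\alpha b_\alpha|\le C_AN^{-1/2}.
\]
\end{claim}

\begin{proof}
By the Cauchy--Schwarz inequality the sum is at most $2\sqrt{m+1}$, so we may assume that $N$ is large in terms of $A$. Changing the arguments of the $b_\alpha$, we may also assume that $a_\alpha\overline{b_\alpha}\ge0$. Take $h$ from Claim \ref{grad} and put $G^i=\sqrt N\,G_{e_i}/z_i$. Then $w_\beta(G^i)\le N^{-|\beta|}$ for every $\beta$, and
\[
\sum_{i=1}^n\langle\partial_ih,G^i\rangle=\sqrt N\sum_\alpha|\alpha|\,\theta_{|\alpha|}|a_\alpha b_\alpha|\ge\frac{m\sqrt N}4\sum_\alpha|a_\alpha b_\alpha| .
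\]
Apply Theorem \ref{key} to each term on the left, with
\[
d=4m,\qquad R=N^{1/13},\qquad B=39,\qquad s=\lceil39(A+1)\rceil .
\]
We have $R\ge100(d+s)$ because $N$ is large. Also $R^{-B}=N^{-3}$ and $2^dR^{-s}\le N^{3A}N^{-3A-3}=N^{-3}$. So the left side is at most $C_A(4m+32m^2nN^{-3})$, which is at most a multiple of $m$ depending only on $A$.
\end{proof}

To check the hypothesis of Claim \ref{spread} we use the following count. Among the multi-indices $\alpha$ of degree $j$ in $n$ variables, the proportion that dominate a given $\beta$ with $|\beta|\le j$ is
\begin{equation}\label{count}
\prod_{l=0}^{|\beta|-1}\frac{j-l}{n+j-l-1}\le\Big(\frac jn\Big)^{|\beta|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume that $N$ and $n$ are large in terms of $A$, since only finitely many other cases occur. For the upper bounds, let $\|P\|_\infty=1$ and apply Claim \ref{spread} to $g=1+P$.

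If $P$ is $m$-linear on $\mathbb{C}^N$, take $b_\alpha=N^{-m/2}$ on the $N^m$ multilinear monomials. This gives the upper bound in \eqref{sid1}. If $P$ is $m$-homogeneous on $\mathbb{C}^n$, take $b_\alpha=\binom{n+m-1}m^{-1/2}$ for $|\alpha|=m$. By \eqref{count}, the claim applies with $N=n/m$ and with $2A$ in place of $A$. Since $\binom{n+m-1}m\le e^{m^2/n}n^m/m!$, we get the upper bound in \eqref{sid2}.

For the lower bound in \eqref{sid1} we recall the example of \cite{BH}. With $\omega=e^{2\pi i/N}$, take the form with coefficients $\omega^{i_1i_2+\dots+i_{m-1}i_m}$. Its norm is at most $N^{(m+1)/2}$, because the matrix $N^{-1/2}(\omega^{jk})_{j,k}$ is unitary.

For the lower bound in \eqref{sid2}, apply Claim \ref{example} with $p=m/n$ and $M=m$. Since $n(1-\frac1{2m})\le\nu\le n$ and $m\le A\log n$, Stirling's formula gives $\binom\nu m\ge c\,n^m/m!$ and $\mathsf{B}_\nu(m)\ge c/\sqrt m$. The right side of \eqref{ex} is then at most $\frac12p\,\mathsf{B}_\nu(m)$. Hence
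\[
L_m\ge\frac12\Big(p\,\mathsf{B}_\nu(m)\binom\nu m\Big)^{1/2}\ge\frac c{m^{1/4}}\sqrt{\frac{n^{m-1}}{(m-1)!}} .
\]
The part of degree $m$ of $f$ has norm at most $1$, so $S_{m,n}\ge L_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $x\in\mathbb{R}$, and put $\mu=\log n-\log\log n+x$ and $r=\sqrt{\mu/n}$. Then
\begin{equation}\label{crit}
re^{\mu/2}\longrightarrow e^{x/2}\qquad(n\to\infty).
\end{equation}
Below, $n$ is large in terms of $x$, and the constants $c,C$ do not depend on $x$.

\emph{Upper bound.} Apply Claim \ref{example} with $p=r^2/(1+r^2)$ and $M=\lceil2\mu\rceil$. Since $\nu p\le\mu$, Markov's inequality gives $\sum_{m\le M}\mathsf{B}_\nu(m)\ge\frac12$. So \eqref{ex} yields
\[
\sqrt p\,(1+r^2)^{-\nu/2}\sum_mL_mr^m\ge\frac p3 .
\]
Moreover $(1+r^2)^\nu\ge e^{\nu p}\ge e^{\mu-1}$. Thus $\sum_mL_mr^m\ge c\,re^{\mu/2}$. By \eqref{crit}, this exceeds $1$ if $x$ is a large enough absolute constant. For that $x$ we have $\mathfrak{b}_n<r$.

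\emph{Lower bound.} Let $x\le0$ and $g=\sum a_\alpha z^\alpha\in\mathcal{H}_n$. For each power of two $m\le8\mu$, put $N=n/(2m)$ and
\[
b_\alpha=(1-r^2)^{n/2}r^{|\alpha|}\qquad(m\le|\alpha|<2m).
\]
Then $\sum b_\alpha^2\le1$, and $b_\alpha$ depends only on $|\alpha|$. By \eqref{count}, Claim \ref{spread} applies with $A=16$. It gives
\[
\sum_{m\le|\alpha|<2m}|a_\alpha|r^{|\alpha|}\le C\sqrt{\frac mn}\,(1-r^2)^{-n/2}\le C\sqrt{\frac mn}\,e^{\mu/2}.
\]
Summing over $m$, we see that the degrees from $1$ to $8\mu$ contribute at most $Cre^{\mu/2}$.

For $j>8\mu$ we use $\binom{n+j-1}j(2r)^{2j}\le(1-4r^2)^{-n}\le4e^{4\mu}$. By the Cauchy--Schwarz inequality, degree $j$ contributes at most $2\binom{n+j-1}j^{1/2}r^j\le4e^{2\mu}2^{-j}$. Altogether,
\[
\sum_{\alpha\ne0}|a_\alpha|r^{|\alpha|}\le Cre^{\mu/2}+8e^{2\mu}2^{-8\mu}.
\]
By \eqref{crit}, this is at most $1$ if $-x$ is a large enough absolute constant.

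Finally, let $f=\sum c_\alpha z^\alpha$ be nonconstant with $\|f\|_\infty=1$. After a rotation, $0\le c_0<1$. Then $g=(1-f)/(1-c_0)$ belongs to $\mathcal{H}_n$, so $\sum_{\alpha\ne0}|c_\alpha|r^{|\alpha|}\le1-c_0$. Hence $\mathfrak{b}_n\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The case $m=1$ is trivial, so let $m\ge2$ and $\|P\|_\infty=1$. Write $p=\frac{2m}{m+1}$. We have
\begin{equation}\label{facts}
\sum_i\|\partial_iP\|_1\le16m,\qquad\|\partial_iP\|_\infty\le m,\qquad\|\partial_iP\|_2\le2^{m/2}\|\partial_iP\|_1 .
\end{equation}
For complex $P$, these follow in turn from Claim \ref{grad} applied to $1+P$, from Bernstein's inequality, and from (W). For a real $m$-linear form, the first two hold because the sum of $|\partial_iP|$ over each block of variables is at most $1$. The third is then the multiple Khinchine inequality, with the constant $\sqrt2$ in each block (see \cite{Ha}).

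Put $L=16m2^{m/2}$ and number the variables so that $\|\partial_iP\|_2$ is nonincreasing. Then $\|\partial_iP\|_2\le L/i$. Let $N_0=2^{\kappa m^2}$, where $\kappa$ is a large absolute integer, and let $V$ consist of the variables with index at most $N_0$. Define
\[
H_i=\{i\}\cup\{t:\ w_{e_t}(\partial_iP)>i^{-5/2}\}.
\]
The influences of $\partial_iP$ add up to at most $mL^2/i^2$, so $|H_i|\le1+mL^2\sqrt i$.

Call $\alpha$ \emph{regular} if every $i\in\supp\alpha$ satisfies $i>\sqrt{N_0}$ and $\supp(\alpha-e_i)\cap H_i=\emptyset$. Regular multi-indices are square-free, because $i\in H_i$.

\emph{The regular monomials.} For $i>\sqrt{N_0}$, let $f_i$ be obtained from $\partial_iP$ by setting the variables in $H_i$ equal to zero, and put $q_i=\|f_i\|_2$. Setting variables to zero amounts to averaging over them, so it does not increase any of our norms. If $q_i>i^{-9/8}$, then all influences of $f_i$ are at most $i^{-5/2}\le i^{-1/4}q_i^2$. In that case Corollary \ref{khin} applies with $R=i^{1/52}\ge C_0^m$. So in every case
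\[
q_i\le i^{-9/8}+C\big(\|\partial_iP\|_1+mi^{-2}\big).
\]
By \eqref{facts}, the sum $Q=\sum_{i>\sqrt{N_0}}q_i$ is at most $Cm$.

We now use a form of Blei's inequality \cite{Bl}. The following sums run over the regular $\alpha$ with $a_\alpha\ne0$. Each such $a_\alpha$ with $\alpha_i=1$ is a coefficient of $f_i$. Hence $q_i>0$ for $i\in\supp\alpha$, and the arithmetic--geometric mean inequality gives
\[
\sum_\alpha|a_\alpha|^2q^{-\alpha/m}\le\frac1m\sum_\alpha|a_\alpha|^2\sum_{i\in\supp\alpha}\frac1{q_i}\le\frac Qm .
\]
Since these $\alpha$ are square-free, $\sum_\alpha q^\alpha\le Q^m/m!\le(eQ/m)^m$. By H\"older's inequality,
\[
\Big(\sum_\alpha|a_\alpha|^p\Big)^{1/p}\le\Big(\sum_\alpha|a_\alpha|^2q^{-\alpha/m}\Big)^{\frac12}\Big(\sum_\alpha q^\alpha\Big)^{\frac1{2m}}\le\frac{\sqrt e\,Q}m\le C .
\]

\emph{The other monomials.} Let $N=2^lN_0$ with $l\ge0$. Consider the $\alpha$ of degree $m$ that are not regular and whose largest variable has index in $(N,2N]$. Each of them dominates some $e_i+e_t$ with $i,t\le2N$, where $i\le\sqrt{N_0}$ or $t\in H_i$. There are at most $7mL^2N^{3/2}$ such pairs. So the number of these $\alpha$ is at most
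\[
7mL^2N^{3/2}(2N)^{m-2}\le C^mN^{m-1/2}.
\]
The squares of the moduli of their coefficients add up to at most $\sum_{i>N}\|\partial_iP\|_2^2\le L^2/N$. Since $\frac1p-\frac12=\frac1{2m}$, the $\ell_p$ norm of these coefficients is at most $CLN^{-1/(4m)}$. The sum of these bounds over $l\ge0$ is at most $CmL2^{-\kappa m/4}$, which is at most $1$ for all $m\ge2$ if $\kappa$ is large.

Every $\alpha$ with $\supp\alpha\not\subset V$ is covered by one of the two cases, and the theorem follows.
\end{proof}

\end{document}
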